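# Eigenvalue sensitivity and eigenstate geometry near non-Hermitian degeneracies of arbitrary Jordan structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near an exceptional point with a single Jordan block, the phase rigidity of a state is the product of the distances from its eigenvalue to all others, divided by a geometric factor that stays finite. At a degeneracy with several blocks this factor vanishes, and the rule gives no prediction. We extend the rule to every Jordan structure. For blocks of sizes $l_1\ge\dots\ge l_d$ at zero energy and a perturbation of strength $\varepsilon$, the missing factor is $\prod_{a\ge2}(\varepsilon+|E_i|^{l_a})$. The resulting law bounds the phase rigidity from below for all perturbations, and is attained for every spectrum that can occur. Outside an explicit set of perturbation directions, of complex codimension at least three, it becomes a uniform asymptotic formula with a known prefactor. This set cannot be reduced. Outside a set of codimension at least two, the quasi-degenerate part of the Hamiltonian is furthermore similar, with bounded condition number, to a chain built from its eigenvalues and $\varepsilon$. This fixes the geometry of all its invariant subspaces and gives an exact form of the equipartition principle.

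## I. Introduction

The eigenstates of an open system are in general not orthogonal, and this amplifies its response to perturbations and noise. For a simple eigenvalue $E_i$ of an effective Hamiltonian $H$, with right and left eigenvectors $|R_i\rangle$ and $\langle L_i|$, the effect is measured by the phase rigidity

$$r_i=\frac{\langle L_i|R_i\rangle}{\sqrt{\langle L_i|L_i\rangle\langle R_i|R_i\rangle}}.\tag{1}$$

The eigenvalue condition number is $|r_i|^{-1}$, and the Petermann factor [1] is $|r_i|^{-2}$. Both diverge at exceptional points (EPs), where eigenvalues and eigenvectors coalesce.

For an EP with a single Jordan block this divergence is well understood. Wiersig [2] obtained its asymptotics for generic perturbations. Schomerus [3], using eigenvector-eigenvalue identities [4], derived the exact relation $r_i=p'(E_i)/g_i$, where $p$ is the characteristic polynomial and $g_i$ is an element of the adjugate of $E_i-H$. (The modulus of this relation goes back to Smith [5].) Since $g_i$ has a nonzero limit at the EP, the spectrum determines the entire singular behaviour, for any eigenvalue configuration and in the presence of additional states. Later work has defined a Petermann factor at the EP itself [6], expressed the critical exponents through eigenvalue braids [7], and related spectral to eigenstate response [8]. The asymptotic laws in these works concern a single block.

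Degeneracies with several blocks, known as derogatory or fragmented EPs, occur in lattice models and Liouvillians [9–12]. Their response strengths are known [9], and so is much about their eigenvalue splitting, both for generic [13,14] and for nongeneric perturbations [11,14,15]. Perturbed invariant subspaces have been studied in the generic setting [16]. However, $g_i$ vanishes at all these degeneracies, so the separation of spectral and geometric data achieved in Ref. [3] is lost.

In this work we restore this separation at every degeneracy. We extract from $g_i$ an explicit factor that depends only on $E_i$, the perturbation strength and the block sizes. We then determine exactly for which perturbations the remainder stays bounded away from zero. No assumption is made on the eigenvalue configuration, which may involve several scales, anomalous exponents or surviving EPs. Under a slightly stronger condition on the perturbation, we extend the result from the phase rigidity to arbitrary functions of the Hamiltonian.

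Section II collects the background, and Sec. III states and proves the main result. Section IV derives the asymptotic formulas. Section V constructs the equivalent chain, from which Sec. VI obtains the equipartition principle. Section VII treats two solvable examples, and Sec. VIII concludes.

## II. Mathematical background

### A. Degeneracies and phase rigidity

Let $H$ be an $m\times m$ matrix and $p(E)=\det(E-H)$. Energies are measured in a fixed unit, and $\|\cdot\|$ is the spectral norm. At a simple eigenvalue, the residue of $(E-H)^{-1}$ equals both $|R_i\rangle\langle L_i|/\langle L_i|R_i\rangle$ and $\operatorname{adj}(E_i-H)/p'(E_i)$. Taking norms gives the known identity [3,5]

$$|r_i|=\frac{|p'(E_i)|}{\|\operatorname{adj}(E_i-H)\|}.\tag{2}$$

Consider a matrix $H_0$ with an eigenvalue of algebraic multiplicity $n$, which we place at $E=0$. Let its Jordan blocks have sizes $l_1\ge\dots\ge l_d$. We write $\det(E-H_0)=E^nq(E)$, with $q_0=q(0)\ne0$. The other $m-n$ states are unrestricted. For $d\ge2$ we have $\operatorname{adj}(-H_0)=0$, so Eq. (2) takes the form $0/0$.

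We study

$$H=H_0+\varepsilon H'\tag{3}$$

for small $\varepsilon>0$. The *direction* $H'$ ranges over a bounded set and may depend on $\varepsilon$ in any way. The $n$ eigenvalues that tend to zero form the *cluster*. We write $p_c(E)=\prod_j(E-E_j)$, where the product runs over the cluster.

The notation $x\lesssim y$ means $x\le\text{const}\times y$, and $x\asymp y$ means $x\lesssim y\lesssim x$. The constants depend on $H_0$ and on the set of directions considered, but not on $\varepsilon$ or on the eigenvalue spacings within the cluster. We write $x\sim y$ if $x/y\to1$.

### B. Lidskii's matrices

Choose Jordan chains $|a,k\rangle$, $k=1,\dots,l_a$, with $H_0|a,1\rangle=0$ and $H_0|a,k\rangle=|a,k-1\rangle$. Complete them by a basis of the invariant subspace of the remaining eigenvalues. Let $X$ be the $m\times d$ matrix with columns $|a,1\rangle$. Let $Y$ be the $d\times m$ matrix whose rows are the dual basis vectors belonging to $|a,l_a\rangle$; these are left eigenvectors. Define

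$$W=YH'X,\qquad D(E)=\operatorname{diag}(E^{l_1},\dots,E^{l_d}).\tag{4}$$

For each block size $l$ that occurs, let $f_l$ be the number of blocks with $l_a\ge l$. Let $W_l$ be the leading $f_l\times f_l$ submatrix of $W$, and let $J_l$ project onto the indices with $l_a=l$. Following Lidskii [13,14], we introduce

$$\Phi_l(\zeta)=\zeta J_l-W_l,\qquad\chi_l(\zeta)=\det\Phi_l(\zeta).\tag{5}$$

We call $H'$ *generic* if every $\chi_l$ has only simple, nonzero roots. This is the usual setting of perturbation theory, and it excludes a hypersurface of directions.

### C. Local form of the unperturbed system

Near $E=0$ there are analytic invertible matrices $U(E)$ and $V(E)$ with

$$U(E-H_0)V=\operatorname{diag}(D,1_{m-d}).\tag{6}$$

To construct this local Smith form, take $v_a=\sum_kE^{k-1}|a,k\rangle$ as the first $d$ columns of $V$. They satisfy $(E-H_0)v_a=E^{l_a}|a,l_a\rangle$. As the other columns take all basis vectors except the $|a,1\rangle$. The columns of $U^{-1}$ are then the $|a,l_a\rangle$, followed by the images of those other columns under $E-H_0$.

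At $E=0$ both sets of columns are bases. The first $d$ columns of $V(0)$ form $X$, and the first $d$ rows of $U(0)$ form $Y$. Taking determinants gives $\det(UV)=1/q(E)$.

## III. Main general result

### A. Exact reformulation

We introduce the weight

$$w(E)=\prod_{a=2}^d\left(\varepsilon+|E|^{l_a}\right),\tag{7}$$

which omits one block of the largest size. We call a direction $H'$ **regular** if

$$\dim\ker\Phi_l(\zeta)\le1\quad\text{for every block size }l\text{ and every }\zeta\in\mathbb C.$$

Generic directions are regular, because a two-dimensional kernel forces a multiple root of $\chi_l$.

The main result is that every simple eigenvalue in the cluster obeys the exact relation

$$|r_i|=\frac{|p'(E_i)|}{w(E_i)\,h_i},\qquad h_i=\left.\frac{|\mathcal Q|\,\|\mathcal X\operatorname{adj}(D-\varepsilon\mathcal W)\,\mathcal Y\|}{w}\right|_{E=E_i}.\tag{8}$$

Here $\mathcal W,\mathcal X,\mathcal Y,\mathcal Q$ are given in Eq. (11), and they equal $W,X,Y,q_0$ up to $O(|E|+\varepsilon)$. The geometric factor $h_i$ is defined for every cluster eigenvalue, simple or not, and has four properties.

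**(i) All perturbations.** Let $\delta$ be the distance from $H$ to the matrices that have an eigenvalue of geometric multiplicity at least two in a fixed small disc around zero. Then

$$(\delta/\varepsilon)^{d-1}\lesssim h_i\lesssim1.\tag{9}$$

**(ii) Regular directions.** Every regular direction has a neighbourhood in which $h_i\asymp1$, for all small $\varepsilon$ and all eigenvalues in the cluster.

**(iii) Irregular directions.** If $H'_*$ is not regular, there is a sequence $\varepsilon\to0$, $H'\to H'_*$ along which a simple cluster eigenvalue has $h_i\to0$.

**(iv) Size of the exceptional set.** The irregular directions have complex codimension at least three. For $d=1$ there are none.

For $d=1$ we have $w=1$, and these statements reduce to the result of Ref. [3]. For general $d$, regularity is necessary and sufficient for $h_i$ to stay bounded away from zero near a given direction.

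### B. Proof

*Reduction to $d$ dimensions.* We use the standard Schur complement method [17]. With $\Gamma=UH'V$, Eq. (6) gives

$$M\equiv U(E-H)V=\begin{pmatrix}D-\varepsilon\Gamma_{11}&-\varepsilon\Gamma_{12}\\-\varepsilon\Gamma_{21}&M_{22}\end{pmatrix},\tag{10}$$

where $M_{22}=1-\varepsilon\Gamma_{22}$ is invertible and $\Gamma_{11}=W+O(E)$. Define

$$\begin{aligned}\mathcal W&=\Gamma_{11}+\varepsilon\Gamma_{12}M_{22}^{-1}\Gamma_{21},&\mathcal Q&=q\det M_{22},\\ \mathcal X&=V\begin{pmatrix}1\\ \varepsilon M_{22}^{-1}\Gamma_{21}\end{pmatrix},&\mathcal Y&=\begin{pmatrix}1&\varepsilon\Gamma_{12}M_{22}^{-1}\end{pmatrix}U.\end{aligned}\tag{11}$$

The Schur complement of $M_{22}$ is $F=D-\varepsilon\mathcal W$. Block inversion of $M$ yields $p=\mathcal Q\det F$ and

$$\operatorname{adj}(E-H)=\mathcal Q\,\mathcal X\operatorname{adj}(F)\,\mathcal Y+p\,V\operatorname{diag}(0,M_{22}^{-1})\,U.\tag{12}$$

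The last term vanishes at an eigenvalue. Hence $w(E_i)h_i=\|\operatorname{adj}(E_i-H)\|$, and Eq. (8) follows from Eq. (2). Since $F(E_i)$ is singular, we also have $|E_i|^{l_1}\le\varepsilon\|\mathcal W\|$.

*Property (i).* Put $s_a=\varepsilon+|E|^{l_a}$, so that $s_1\le\dots\le s_d$. Row $a$ of $F$ has norm $\lesssim s_a$. A change $\Delta\mathcal W$ alters this row by at most $s_a\|\Delta\mathcal W\|$. Each entry of $\operatorname{adj}F$ is multilinear in $d-1$ rows. For bounded $\Delta\mathcal W$ we therefore have

$$\|\operatorname{adj}F\|\lesssim w,\qquad\|\Delta\operatorname{adj}F\|\lesssim w\,\|\Delta\mathcal W\|.\tag{13}$$

This proves the upper bound in Eq. (9).

For the lower bound, let $0=\sigma_1\le\sigma_2\le\dots$ be the singular values of $E_i-H$. Then $w(E_i)h_i=\prod_{k\ge2}\sigma_k$. By Eq. (6), the singular values of $E_i-H_0$ are comparable to $|E_i|^{l_1},\dots,|E_i|^{l_d},1,\dots,1$. Weyl's inequality then gives $\sigma_k\asymp1$ for $k>d$, and $s_a\lesssim\sigma_a+\varepsilon$ for $a\le d$. This settles $d=1$.

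For $d\ge2$ we have $\delta\lesssim\varepsilon$, since $H_0$ itself has two eigenvectors at zero. Deleting $\sigma_2$ from the singular value decomposition shows that $\delta\le\sigma_2$. Hence $s_a\delta\lesssim\sigma_a\varepsilon$ for $2\le a\le d$. Multiplying these inequalities completes the proof.

*A scaling limit.* Consider a sequence with $\varepsilon\to0$, $E\to0$ and $H'\to H'_*$. For a block size $l$, we say that it has *scale* $(l,\zeta)$ if

$$E^l/\varepsilon\to\zeta\in\mathbb C,\qquad|E|^{l_a}/\varepsilon\to\infty\quad\text{for all }l_a<l.$$

Write $f=f_l$ and $\nu=\sum_{a>f}l_a$. Factor $F=\Sigma\tilde F$, with $\Sigma=\operatorname{diag}(\varepsilon,\dots,\varepsilon,E^{l_{f+1}},\dots,E^{l_d})$. Along such a sequence,

$$\tilde F\to\begin{pmatrix}\Phi_l(\zeta)&*\\0&1\end{pmatrix},\qquad\varepsilon\Sigma^{-1}\to1_f\oplus0,$$

where $\Phi_l$ is evaluated at $H'_*$. Since $\operatorname{adj}F=\det\Sigma\,\operatorname{adj}(\tilde F)\,\Sigma^{-1}$, we obtain

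$$\frac{\det F}{\varepsilon^fE^\nu}\to\chi_l(\zeta),\qquad\frac{\operatorname{adj}F}{\varepsilon^{f-1}E^\nu}\to\operatorname{adj}\Phi_l(\zeta)\oplus0.\tag{14}$$

Along the same sequence, $w\asymp\varepsilon^{f-1}|E|^\nu$.

*Property (ii).* Suppose that it fails at $H'_*$. Then there is a sequence $\varepsilon\to0$, $H'\to H'_*$ with $h_i\to0$. Pass to a subsequence on which each $E_i^{l_a}/\varepsilon$ converges or tends to infinity. The limit for $l_1$ is finite, because $|E_i|^{l_1}\lesssim\varepsilon$. The smallest block size with a finite limit therefore defines a scale $(l,\zeta)$.

Since $X$ and $Y$ have full rank, Eq. (14) forces $\operatorname{adj}\Phi_l(\zeta)=0$. This means $\dim\ker\Phi_l(\zeta)\ge2$, so $H'_*$ is not regular.

*Property (iii).* Let $\dim\ker\Phi_l(\zeta)\ge2$. Take $H'=H'_*$ and $E^l=\varepsilon(\zeta+1/\ln\varepsilon)$, which has scale $(l,\zeta)$. Partition $F$ after $f$ rows and columns. Then $F_{11}/\varepsilon\to\Phi_l(\zeta)$, the off-diagonal blocks are $O(\varepsilon)$, and $\varepsilon F_{22}^{-1}\to0$.

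For $u\in\ker\Phi_l(\zeta)$, the vector $\hat u=(u,-F_{22}^{-1}F_{21}u)$ therefore satisfies

$$(E-H)\mathcal X\hat u=U^{-1}\begin{pmatrix}F\hat u\\0\end{pmatrix}=o(\varepsilon).$$

Thus $E-H$ has two singular values of size $o(\varepsilon)$. A change of $H$ by $o(\varepsilon)$ makes both vanish, and then $\operatorname{adj}(E-H)=0$. Matrices with simple spectrum are dense, and eigenvalues are continuous. A further arbitrarily small change therefore produces a simple eigenvalue with arbitrarily small $h_i$.

*Property (iv).* The $f\times f$ matrices with a kernel of dimension at least two have codimension four, and there are none for $f=1$. Allowing the shift by $\zeta J_l$ lowers the codimension by at most one. The linear map $H'\mapsto W_l$ is onto, which proves the claim. ∎

The proof also identifies the irregular directions geometrically. They are the directions tangent to the set of systems in which a cluster eigenvalue keeps two independent eigenvectors. In particular, regularity does not depend on the choice of Jordan chains.

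## IV. Asymptotic behaviour near degeneracies

### A. Uniform formula

Near a regular direction, the denominator in Eq. (8) is comparable to $w$. By Eq. (13), replacing $\mathcal W,\mathcal X,\mathcal Y,\mathcal Q$ by $W,X,Y,q_0$ changes it by $O((|E_i|+\varepsilon)w)$. Furthermore, $p/p_c=q_0+O(|E|+\varepsilon)$, because the polynomial of a separated group of eigenvalues is analytic in $H$. We obtain

$$|r_i|=\frac{\prod_{j\ne i}|E_i-E_j|}{\|X\operatorname{adj}[D(E_i)-\varepsilon W]\,Y\|}\,\bigl[1+O(|E_i|+\varepsilon)\bigr],\tag{15}$$

where the product runs over the cluster. The relative error is at most $O(\varepsilon^{1/l_1})$, however close the eigenvalues are to one another. The additional states enter through the dual vectors in $Y$.

The $E_j$ in Eq. (15) are the true eigenvalues. For nongeneric perturbations, the matrix $D-\varepsilon W$ need not reproduce them even to leading order. It nevertheless gives the correct denominator.

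Let $P_0$ be the spectral projector of $H_0$ at zero, and $N=H_0P_0$. For $d=1$ the denominator is $\|XY\|=\|N^{n-1}\|$, the spectral response strength. This recovers the asymptotics of Refs. [2,3,6].

### B. Generic perturbations

Fix a generic $H'$, and let $\zeta$ be a root of $\chi_l$. With $E=\varepsilon^{1/l}\tau$, the limits (14) hold locally uniformly in $\tau\ne0$. Hurwitz's theorem then gives $l$ simple eigenvalues with $E_i^l\sim\varepsilon\zeta$, which is Lidskii's result. Differentiating the first limit gives

$$p'(E_i)\sim q_0\,\varepsilon^{f-1}E_i^\nu\,lE_i^{l-1}\chi_l'(\zeta).$$

Inserting this and the second limit into Eq. (8), we find

$$|r_i|\sim\frac{l\,|E_i|^{l-1}}{\xi_\zeta},\qquad\xi_\zeta=\frac{\|X[\operatorname{adj}\Phi_l(\zeta)\oplus0]\,Y\|}{|\chi_l'(\zeta)|}.\tag{16}$$

Each group of $l$ eigenvalues thus behaves like an ordinary EP of order $l$, with a strength that in general depends on the perturbation. For a unique largest block, this strength reduces to $\|N^{l_1-1}\|$.

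### C. Nongeneric perturbations

Suppose that along some path $|E_i|\asymp\varepsilon^{\mu_i}$ and $|E_i-E_j|\asymp\varepsilon^{\mu_{ij}}$, with $\mu_i=\infty$ if $E_i=0$. If the direction tends to a regular limit, Eq. (8) and property (ii) give $|r_i|\asymp\varepsilon^{\eta_i}$, where

$$\eta_i=\sum_{j\ne i}\mu_{ij}-\sum_{a=2}^d\min(1,l_a\mu_i).\tag{17}$$

The first sum is the single-block exponent analysed in Ref. [7]. The second is the correction for an arbitrary Jordan structure. By property (i), the bound $|r_i|\gtrsim\varepsilon^{\eta_i}$ holds without any condition on the direction.

For example, blocks $(2,1)$ with $W_{11}=0$ and $W_{12}W_{21}\ne0$ show the anomalous splitting $E_i^3\sim\varepsilon^2W_{12}W_{21}$ [11]. This direction is regular, and Eq. (15) gives $|r_i|\sim3|E_i|/\|N\|$. The exponent is $2/3$, whereas the single-block rule would give $4/3$.

The result also covers EPs that survive the perturbation. If $E_i$ is a single-block EP of order $k$, its response strength is $\xi=k!\,\|\operatorname{adj}(E_i-H)\|/|p^{(k)}(E_i)|$ [9]. Near a regular direction, this becomes

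$$\xi\asymp\frac{w(E_i)}{\prod_{E_j\ne E_i}|E_i-E_j|}.$$

If the perturbation fuses all $d$ blocks into one [12], then $E_i=O(\varepsilon)$, because the sum of the cluster eigenvalues is analytic in $H$. The new EP therefore has $\xi\asymp\varepsilon^{d-1}$.

## V. Constructive approach

We now build a system with prescribed eigenvalues, and show that it reproduces the eigenstate geometry of $H$.

### A. The equivalent chain

Let $n_b=l_1+\dots+l_b$, with $n_0=0$. Divide the sites $k=1,\dots,n$ into segments, labelled $b(k)=b$ for $n_{b-1}<k\le n_b$. Write $p_c(E)=\sum_{k=0}^nc_kE^{n-k}$. Let $C$ be the $n\times n$ matrix whose only nonzero entries are

$$C_{k+1,k}=\varepsilon^{b(k+1)-b(k)},\qquad C_{1k}=-c_k\,\varepsilon^{1-b(k)}.\tag{18}$$

This is a one-way chain with hopping $1$ within segments, hopping $\varepsilon$ between segments, and feedback to the first site. As a rescaled companion matrix, it has characteristic polynomial $p_c$.

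Define a column $R(E)$ and a row $L(E)$ by

$$R_k=\varepsilon^{b(k)-1}E^{n-k},\qquad L_k=\varepsilon^{1-b(k)}\sum_{j<k}c_jE^{k-1-j}.\tag{19}$$

Direct multiplication gives $(E-C)R=p_c\,e_1$ and $L(E-C)=\varepsilon^{1-d}p_c\,e_n^{T}$, as well as $LR=p_c'$. At $E=E_i$ these vectors are therefore the eigenvectors of the chain.

We call $H'$ **strongly regular** if it is regular and no $\chi_l$ vanishes identically. The polynomial $\chi_{l_1}$ is monic. For other sizes, $\chi_l\equiv0$ requires $\det W_l=\det W_{l'}=0$, where $l'$ is the next larger size. These determinants are distinct irreducible polynomials, so the excluded directions have codimension at least two. Generic directions are strongly regular, as are all directions for $d=1$.

The chain has two properties.

**(v) Every possible spectrum attains the law.** All perturbations satisfy

$$|c_k|\lesssim\varepsilon^{b(k)}.\tag{20}$$

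Conversely, every monic polynomial obeying these bounds is the cluster polynomial of some $H=H_0+O(\varepsilon)$ for which $h_i\asymp1$ holds for all $i$ simultaneously.

**(vi) Normal form.** In a neighbourhood of any strongly regular direction, and for small $\varepsilon$, there are an $m\times n$ matrix $T$ and an $n\times m$ matrix $\tilde T$ with

$$HT=TC,\qquad\tilde TT=1,\qquad T\tilde T=P,\tag{21}$$

where $P$ is the spectral projector of the cluster. Moreover, $T=T_0+O(\varepsilon)$ and $\tilde T=\tilde T_0+O(\varepsilon)$, where $T_0$ and $\tilde T_0$ are bounded and depend only on $H_0$ and $H'$.

The bounds (20) are the known Newton diagram of the degeneracy [14]. For $d=1$, Eq. (21) is the classical companion form, which is also Arnold's normal form [18]. For $d\ge2$, Arnold's form has $\sum_a(2a-1)l_a>n$ parameters, which the spectrum does not determine. Property (vi) shows that the $n$ eigenvalues and $\varepsilon$ suffice.

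### B. Proof

*Removing the additional states.* The matrix $S=PP_0+(1-P)(1-P_0)$ satisfies $S=1+O(\varepsilon)$ and $SP_0=PS$ [19]. Hence $S^{-1}HS$ commutes with $P_0$. We also have

$$P_0(S-1)P_0=-P_0(P-P_0)^2P_0=O(\varepsilon^2).$$

The restriction of $S^{-1}HS$ to the range of $P_0$ is therefore $N+\varepsilon P_0H'P_0+O(\varepsilon^2)$. This changes $W$ only by $O(\varepsilon)$. It thus suffices to prove Eq. (20) and property (vi) for $m=n$, where $p=\det M$ and $\operatorname{adj}(E-H)=V\operatorname{adj}(M)\,U$.

*Counting powers.* Expand $\det M$ and $\operatorname{adj}M$ by choosing in each row either the entry of $\operatorname{diag}(D,1)$ or an entry of $-\varepsilon\Gamma$. A term of order $\varepsilon^b$ in $\det M$ uses entries of $D$ in at least $d-b$ rows. So does a term of order $\varepsilon^{b-1}$ in $\operatorname{adj}M$. For $b\le d$, such terms are divisible by $E^{n-n_b}$.

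This proves Eq. (20). It also shows that in the expansion

$$\operatorname{adj}(E-H)=\sum_{k=1}^nB_kE^{n-k},$$

the matrix $B_k$ is divisible by $\varepsilon^{b(k)-1}$.

We also need the coefficient of $\varepsilon^{b-1}E^{n-n_b}$. It arises only from terms that use exactly $d-b$ entries of $D$, with exponents $l_{b+1},\dots,l_d$. In these terms, all rows beyond the first $d$ use their diagonal entry $1$, and $U,V,\Gamma$ are evaluated at $E=0$. The coefficient is therefore $XA_bY$, where

$$A_b=\text{coefficient of }\zeta^{f_l-b}\text{ in }\operatorname{adj}\Phi_l(\zeta)\oplus0,\qquad l=l_b.\tag{22}$$

*The converse in (v).* Equation (20) implies $C=C_0+O(\varepsilon)$, where $C_0$ is the nilpotent matrix of disconnected segments. Its Jordan blocks have sizes $l_a$. Thus $H_0=G(C_0\oplus H_r)G^{-1}$ for fixed invertible matrices $G$ and $H_r$. We take $H=G(C\oplus H_r)G^{-1}$.

The first column of $\operatorname{adj}(E-C)$ is $R(E)$, and

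$$\|R(E)\|\asymp\max_b\varepsilon^{b-1}|E|^{n-n_b}=\prod_{a=2}^d\max(\varepsilon,|E|^{l_a})\asymp w(E).$$

Hence $h_i\gtrsim1$. The opposite bound is property (i).

*The similarity transformation.* Comparing powers of $E$ in $(E-H)\operatorname{adj}(E-H)=p$ gives

$$HB_k=B_{k+1}-c_k,\qquad B_1=1,\qquad B_{n+1}=0.$$

This is the Faddeev–LeVerrier recursion, which is also used in Refs. [9,10]. For a fixed vector $x$, let $T$ have the columns

$$t_k=\varepsilon^{1-b(k)}B_kx.\tag{23}$$

Then $HT=TC$, and $T$ is a polynomial in $\varepsilon$ and $H'$. It remains to choose $x$ so that $T_0=T|_{\varepsilon=0}$ is invertible at the given direction. Property (vi) then follows by continuity, with $\tilde T=T^{-1}$.

Since $H_0T_0=T_0C_0$, the kernel of $T_0$ is invariant under $C_0$. If it is nonzero, it contains a nonzero vector of $\ker C_0=\operatorname{span}\{e_{n_b}\}$. By Eq. (22), $T_0e_{n_b}=XA_by$, with $y=Yx$. It therefore suffices to make the $d\times d$ matrix $(A_1y,\dots,A_dy)$ invertible.

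*Invertibility.* This matrix is block triangular, with one diagonal block for each size $l$. Let $\beta$ be the number of Jordan blocks of this size, and write $J_l=II^\dagger$, where $I$ is the $f_l\times\beta$ coordinate inclusion. Let $y_l$ contain the first $f_l$ entries of $y$. The columns of the diagonal block are all the coefficients of $I^\dagger\operatorname{adj}\Phi_l(\zeta)\,y_l$, a polynomial of degree less than $\beta$.

Choose $\zeta_0$ with $\chi_l(\zeta_0)\ne0$. Put $Z=I^\dagger\Phi_l(\zeta_0)^{-1}I$ and $y'=I^\dagger\Phi_l(\zeta_0)^{-1}y_l$. For small $\tau$,

$$I^\dagger\Phi_l(\zeta_0+\tau)^{-1}y_l=(1+\tau Z)^{-1}y'.$$

A row vector that annihilates the diagonal block thus annihilates all $Z^ky'$. The block is therefore invertible whenever $y'$ is a cyclic vector of $Z$.

To see that $Z$ has cyclic vectors, let $Zu=\lambda u$, and set $\hat u=\Phi_l(\zeta_0)^{-1}Iu$. If $\lambda\ne0$, then $\Phi_l(\zeta_0-1/\lambda)\hat u=0$. If $\lambda=0$, then $\hat u$ is supported on the larger blocks and lies in $\ker\Phi_{l'}(0)$. The map $u\mapsto\hat u$ is injective. By regularity, every eigenspace of $Z$ is therefore one-dimensional, and almost every vector is cyclic.

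The linear map $x\mapsto y'$ is onto for each $l$. Hence almost every $x$ works for all sizes at once. ∎

### C. Consequences

Let $\varphi$ be analytic near each cluster eigenvalue; it may depend on $\varepsilon$. Equation (21) gives $\varphi(H)P=T\varphi(C)\tilde T$. Since $\tilde T_0T_0=1$, we can write $T=[1+(T-T_0)\tilde T_0]T_0$, and similarly for $\tilde T$. Therefore

$$\varphi(H)P=[1+O(\varepsilon)]\;T_0\,\varphi(C)\,\tilde T_0\;[1+O(\varepsilon)],\tag{24}$$

where the error matrices do not depend on $\varphi$.

Every nonzero singular value of $\varphi(H)P$ is thus fixed by the eigenvalues and $\varepsilon$, up to a constant factor. This includes the resonant parts of the Green's function and of the propagator. It also includes the spectral projector of any group of eigenvalues in the cluster. The nonzero singular values of that projector are the inverse cosines of the principal angles between the group's left and right invariant subspaces.

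For a single state, Eq. (24) yields

$$|r_i|=\frac{|p_c'(E_i)|}{\|T_0R(E_i)\|\,\|L(E_i)\tilde T_0\|}\,[1+O(\varepsilon)].\tag{25}$$

This sharpens the asymptotics even at an ordinary EP. For $d=1$, the matrix $T_0=(x,Nx,\dots,N^{n-1}x)$ does not depend on the perturbation. The perturbed eigenvalues and data at the EP then determine $|r_i|$ with relative error $O(\varepsilon)$, compared with $O(\varepsilon^{1/n})$ when $g_i$ is replaced by its limit.

## VI. Equipartition principle

Schomerus [3] found that, for the generic splitting of a single block, each direction of a Schur basis of the quasi-degenerate subspace contributes asymptotically $1/n$ of the overlap $\langle L_i|R_i\rangle$. The chain basis $t_k$ and its dual give an exact counterpart. For any strongly regular direction, Eq. (19) shows that site $k$ contributes the fraction

$$\omega_k=\frac{L_kR_k}{LR}=\frac{\sum_{j<k}c_jE_i^{n-1-j}}{p_c'(E_i)},\tag{26}$$

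which depends only on the eigenvalues.

Now take a generic direction, and an eigenvalue with $|E_i|^l\asymp\varepsilon$. Set $\omega_0=\omega_{n+1}=0$ and $b(0)=0$. Since $p_c(E_i)=0$, we have

$$\omega_{k+1}-\omega_k=\frac{c_kE_i^{n-k}}{E_i\,p_c'(E_i)},\qquad0\le k\le n.$$

By Sec. IV B, the denominator has order $|E_i|^{\kappa}$, where $\kappa=\sum_a\min(l,l_a)$. By Eq. (20), the numerator is $O(|E_i|^{lb+n-k})$, where $b=b(k)$. The difference of the exponents is

$$(n_b-k)+\sum_{a\le b}\max(0,l-l_a)+\sum_{a>b}\max(0,l_a-l).$$

This integer vanishes only at the boundaries of segments of length $l$, and is positive elsewhere.

Up to $O(E_i)$, the overlap is therefore carried by the segments of length $l$, and is spread evenly within each of them. If there is only one such segment, each of its sites contributes $1/l$. This explains the factor $l$ in Eq. (16).

## VII. Illustrative examples

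### A. Crossover between scaling laws

Consider

$$H=\begin{pmatrix}0&1&0\\ \varepsilon\alpha&0&\varepsilon\gamma\\0&0&0\end{pmatrix},\qquad|\alpha|^2+|\gamma|^2=1.$$

Up to a unitary rotation and a choice of energy unit, this is the Lieb lattice of Ref. [10] near its fragmented EP. The blocks are $(2,1)$, with $X=(e_1,e_3)$ and $Y=(e_2,e_3)^\dagger$. We find

$$W=\begin{pmatrix}\alpha&\gamma\\0&0\end{pmatrix},\qquad\operatorname{adj}(D-\varepsilon W)=\begin{pmatrix}E&\varepsilon\gamma\\0&E^2-\varepsilon\alpha\end{pmatrix}.$$

None of these directions is generic, since $\det W=0$. All are regular, since $\Phi_1(\zeta)$ is never the zero matrix.

For $\alpha\ne0$ the eigenvalues are $0$ and $E_\pm=\pm\sqrt{\varepsilon\alpha}$. Equation (15) gives, uniformly in $\alpha$,

$$|r_0|\sim|\alpha|,\qquad|r_\pm|\sim\frac{2|E_\pm|^2}{\sqrt{|E_\pm|^2+\varepsilon^2|\gamma|^2}}.$$

The dependence on the splitting is linear for $|\alpha|\gg\varepsilon$ and quadratic for $|\alpha|\ll\varepsilon$.

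As a check, the exact eigenvectors of $E_\pm$ are $(1,E_\pm,0)^T$ and $(\varepsilon\alpha,E_\pm,\varepsilon\gamma)$. They give

$$|r_\pm|=\frac{2|E_\pm|^2}{\sqrt{(1+|E_\pm|^2)(|E_\pm|^2+\varepsilon^2)}}.$$

The eigenvectors $(\gamma,0,-\alpha)^T$ and $(0,0,1)$ of the zero mode give $|r_0|=|\alpha|$. Both agree with the prediction.

This example also shows that property (vi) needs more than regularity. For $\alpha=0$ and $\gamma=1$ we have $\chi_1\equiv0$. Every solution of $HT=TC$ is then $T=(x,Hx,H^2x/\varepsilon)$, with $\det T=-\varepsilon x_3^3$. Its condition number is at least $\|T\|/|\det T|^{1/3}\ge\varepsilon^{-1/3}$.

### B. A composite system

Next, take

$$H=H_1\otimes1+1\otimes H_2,\qquad H_j=\begin{pmatrix}0&1\\ \varepsilon\alpha_j&0\end{pmatrix},$$

with fixed nonzero $\alpha_j$. A Liouvillian without quantum jumps also has this tensor structure. The blocks are $(3,1)$. With $|s\rangle=(|01\rangle-|10\rangle)/\sqrt2$, we have $X=(2|00\rangle,|s\rangle)$, $Y=(|11\rangle,|s\rangle)^\dagger$, and

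$$W=(\alpha_1-\alpha_2)\begin{pmatrix}0&1/\sqrt2\\-\sqrt2&0\end{pmatrix}.$$

For $\alpha_1\ne\alpha_2$, the polynomials $\chi_3=\zeta$ and $\chi_1=(\alpha_1-\alpha_2)^2$ have no nonzero roots. Lidskii's theory then gives no leading term for any eigenvalue, but the direction is strongly regular.

The eigenvalues are $\pm\lambda_1\pm\lambda_2$, with $\lambda_j=\sqrt{\varepsilon\alpha_j}$. In Eq. (15), the numerator is $8|\lambda_1\lambda_2E_i|$ and the denominator is $2|E_i|+O(\varepsilon)$. Hence $|r_i|\sim4|\lambda_1\lambda_2|$. This agrees with the exact value $\prod_j2|\lambda_j|/(1+|\lambda_j|^2)$ for the product states.

If an arbitrary interaction of order $\varepsilon$ is added, the eigenstates need not factorize. Equation (8) still gives $|r_i|\sim\prod_{j\ne i}|E_i-E_j|/(2|E_i|)$ for every simple eigenvalue with $|E_i|\gg\varepsilon$.

For $\alpha_1=\alpha_2$ the direction is irregular. Accordingly, the noninteracting system then keeps two eigenvectors at $E=0$.

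### C. Guidance for applications

Regularity is tested on the $d\times d$ matrix $W$ alone. A symmetry that enforces two eigenvectors per eigenvalue confines the system to irregular directions, and should be reduced out first where possible.

Near a nonzero irregular direction, Eqs. (8) and (9) remain valid, but the eigenvalues and the order of $\varepsilon$ no longer fix the order of $|r_i|$. Indeed, properties (iii) and (v) provide two perturbations of comparable strength, with the same cluster spectrum, whose phase rigidities have an unbounded ratio.

Finally, the constants refer to a fixed $H_0$. If further eigenvalues approach the cluster, they should be included in it, with their common degeneracy as the reference point.

## VIII. Conclusions

The separation of the phase rigidity into singular spectral data and regular geometric data extends from single Jordan blocks to all non-Hermitian degeneracies. It requires one additional factor, the weight (7). The resulting law is a lower bound for all perturbations, sharp up to a constant for every possible spectrum. It holds as a locally uniform two-sided estimate exactly for the regular directions, where Eq. (15) also supplies the prefactor.

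For strongly regular directions, the chain (18) reproduces the full quasi-degenerate geometry. Petermann factors, angles between invariant subspaces and the resonant response can then be inferred, up to constant factors, from the eigenvalues, the block sizes and the perturbation strength.
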